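# Closed forms, spinors and the trapezoidal rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** F. Witt proved that a generalised $G_2$- or $Spin(7)$-structure is integrable precisely when its two spinors satisfy the supersymmetry equations of type II supergravity with NS-NS background. We give a short proof which treats all cases together. The structure form is a matrix coefficient of an exponential, and conjugation by this exponential translates the Clifford generators. The trapezoidal rule for a cubic polynomial then expresses the twisted differential of the form directly in terms of the supersymmetry equations. We also determine what the theorem becomes for weakly integrable structures if the background 3-form is not closed.

## 0. Introduction

In the generalised geometry of N. Hitchin [7], a structure on a manifold is described by an even or odd form, and integrability is a condition on its image under $d_H=d+H\wedge$, where $H$ is a 3-form. The forms associated with $G_2\times G_2$ and $Spin(7)\times Spin(7)$ are built from a metric, a 2-form $b$, a function $F$ and two unit spinors $\Psi_\pm$. The main result of Witt's thesis [11, Theorem 3.15], see also [12, Theorem 4.3], identifies their integrability with the equations
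$$
\nabla_X\Psi_\pm\pm\tfrac14(X\lrcorner T)\cdot\Psi_\pm=0,\qquad (dF\pm\tfrac12T+\lambda_\pm)\cdot\Psi_\pm=0. \tag{S}
$$
Here $T=H+db/2$, and the constants $\lambda_\pm$ depend on the kind of integrability. For $\lambda_\pm=0$ these are the equations studied in supergravity in [5].

Witt's proof passes through two twisted Dirac operators. It establishes self-duality of the structure form, compares the Dirac operators with $d$ and a $b$-twisted codifferential, and expands both wedging and contraction with a 3-form into Clifford products. The converse is a second computation. Later work offers more economical versions of these steps. Ferreira [3] identifies $d_H+d_H^*$ with a Dirac operator with torsion, and Coimbra, Strickland-Constable and Waldram [2] obtain the exterior differential as the Dirac operator of a torsion-free generalised connection. For related systems, Graña, Minasian, Petrini and Tomasiello [6, Appendix A] and Prins and Tsimpis [10, Section 4.3] expand $d_H$ directly into left and right Clifford multiplications.

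The proof below needs no Dirac operator, codifferential, Hodge star or generalised connection. It also replaces the expansion of the 3-form by one elementary fact: the coefficient of $t^3$ in a cubic polynomial $p$ is
$$
p'(0)+p'(1)-2\big(p(1)-p(0)\big). \tag{1}
$$
This is the trapezoidal rule for $\int_0^1p'$ with its error term. For a suitable $p$, the coefficient is wedging with $T$, the two derivatives are the torsion terms of the two connections in (S), and the two values are the torsion terms of the two algebraic equations. We thus obtain a single identity in which the left-hand sides of (S) already appear. One implication can be read off, and the other is a few lines of linear algebra.

Translating anticommuting variables by an exponential is a standard device of Berezin's calculus [1]. Formula (4) below is classical, and (5) is equivalent, given (4), to the 3-form formulae of [6], [10] and [11]. The final step of the converse, which exploits the unit length of $\Psi_\pm$, is Witt's. What we contribute is the shape and derivation of (5), and the resulting Proposition 2.1.

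Section 1 contains the algebra and Section 2.1 proves the theorem. Section 2.2 is not needed for the proof. It shows that in the weakly integrable case some assumption on $dH$ is necessary.

## 1. Linear algebra

### 1.1 Spinors and forms

Let $e_1,\dots,e_n$ be an orthonormal basis of a Euclidean space of dimension $n=7$ or $8$, with dual basis $e^1,\dots,e^n$. The Clifford algebra $\mathit{Cliff}$ has generators $\gamma_i$ with $\gamma_i\gamma_j+\gamma_j\gamma_i=-2\delta_{ij}$. A form $\alpha=\sum\alpha_Ie^I$, where $I$ runs over increasing multi-indices, determines the element $\gamma(\alpha)=\sum\alpha_I\gamma_I$.

Let $\Delta$ be an irreducible real Clifford module, with an inner product $q$ for which the $\gamma_i$ are skew. We write $\alpha\cdot\varphi=\gamma(\alpha)\varphi$. Adjoints are given by the anti-automorphism $c\mapsto c^*$ with $\gamma_i^*=-\gamma_i$, so 1-forms and 2-forms act skew-symmetrically and 3-forms act symmetrically. We need two standard facts [9, I.4–I.5].

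* For $n=7$, the even part of $\mathit{Cliff}$ maps onto $\operatorname{End}(\Delta)$. Multiplying by $\gamma_1$, we see that the odd part does too.
* For $n=8$, $\mathit{Cliff}$ maps onto $\operatorname{End}(\Delta)$. Moreover, $\Delta=\Delta_+\oplus\Delta_-$ is an orthogonal sum whose summands are exchanged by each $\gamma_i$. Their elements are called *chiral*.

The form associated with two spinors is
$$
L(\varphi\otimes\psi)=\sum_Iq(\varphi,\gamma_I\psi)\,e^I .
$$
Let $L^{ev}$ and $L^{od}$ be its even and odd parts, and let $\varepsilon$ act on $k$-forms by $(-1)^k$. Since $q$ is non-degenerate, the two facts have the following consequences. For $n=7$, both $L^{ev}$ and $L^{od}$ are injective on $\Delta\otimes\Delta$. For $n=8$, $L$ is injective, and it maps each of the four spaces $\Delta_\pm\otimes\Delta_\pm$, $\Delta_\pm\otimes\Delta_\mp$ to forms of a single parity.

### 1.2 The exponential

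Consider the $\mathbb Z_2$-graded tensor product $\mathcal A=\Lambda^*\,\hat\otimes\,\mathit{Cliff}$, in which $e^i\gamma_j=-\gamma_je^i$ for all $i,j$. Two spinors define a linear map $\mathcal A\to\Lambda^*$ by
$$
\langle\alpha c\rangle_{\varphi,\psi}=q(c\varphi,\psi)\,\alpha,\qquad \alpha\in\Lambda^*,\ c\in\mathit{Cliff}.
$$
For $a\in\mathcal A$ and $c$ of parity $|c|$, the definition gives
$$
\langle\alpha a\rangle_{\varphi,\psi}=\alpha\wedge\langle a\rangle_{\varphi,\psi},\qquad
\langle ac\rangle_{\varphi,\psi}=\langle a\rangle_{c\varphi,\psi},\qquad
\langle ca\rangle_{\varphi,\psi}=\varepsilon^{|c|}\langle a\rangle_{\varphi,c^*\psi}. \tag{2}
$$

**Lemma 1.1.** *The element $\theta=\sum\gamma_ie^i$ commutes with all forms, and*
$$
L(\varphi\otimes\psi)=\langle e^\theta\rangle_{\varphi,\psi},\qquad e^{t\theta}\gamma_ie^{-t\theta}=\gamma_i+2te^i. \tag{3}
$$

**Proof:** The summand $\gamma_ie^i=e^i\gamma_i^*$ has square zero. It commutes with every $e^j$, and with $\gamma_j$ for $j\ne i$. Hence $e^\theta=\prod_i(1+e^i\gamma_i^*)=\sum_Ie^I\gamma_I^*$, which gives the first formula. The second follows from $[\theta,\gamma_i]=2e^i$ and $[\theta,e^i]=0$. ∎

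**Proposition 1.2.** *Let $\xi$ be a 1-form, $T$ a 3-form and $T_i=e_i\lrcorner T$. Then*
$$
2\,\xi\wedge L(\varphi\otimes\psi)=L(\xi\cdot\varphi\otimes\psi)+\varepsilon L(\varphi\otimes\xi\cdot\psi), \tag{4}
$$
$$
4\,T\wedge L(\varphi\otimes\psi)=\sum_ie^i\wedge L(T_i\cdot\varphi\otimes\psi-\varphi\otimes T_i\cdot\psi)-L(T\cdot\varphi\otimes\psi)+\varepsilon L(\varphi\otimes T\cdot\psi). \tag{5}
$$

**Proof:** By (3) we have $2\xi e^\theta=e^\theta\gamma(\xi)-\gamma(\xi)e^\theta$, and (2) turns this into (4). Again by (3),
$$
p(t)=e^{t\theta}\gamma(T)e^{-t\theta}=\sum_{i<j<k}T_{ijk}(\gamma_i+2te^i)(\gamma_j+2te^j)(\gamma_k+2te^k).
$$
The coefficient of $t^3$ is $8T$. The coefficient of $t$ is $p'(0)=2U$, where $U=\sum e^i\gamma(T_i)$, and $p'(1)=e^\theta p'(0)e^{-\theta}$. Multiplying (1) on the right by $e^\theta/2$ therefore gives
$$
4Te^\theta=e^\theta U+Ue^\theta-e^\theta\gamma(T)+\gamma(T)e^\theta .
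$$
By (2) this is (5), term by term. ∎

## 2. Geometry

### 2.1 The spinorial form of the integrability conditions

Let $(M^n,g)$ be a Riemannian spin manifold with Levi-Civita connection $\nabla$. Take a 2-form $b$, a function $F$ and unit spinor fields $\Psi_\pm$. For $n=8$ each spinor is chiral, of either chirality; the subscript is only a label. Put
$$
R=e^{-F}e^{b/2}\wedge L(\Psi_+\otimes\Psi_-).
$$
For $n=8$, the form $\rho=R$ is a *generalised $Spin(7)$-structure*. For $n=7$, a *generalised $G_2$-structure* $\rho$ is either $R^{ev}$ or $R^{od}$, and its *companion* $\hat\rho$ is the other one. In both dimensions the *type* of the structure is the parity of $\rho$. This is the presentation in which the theorem is stated in [11], where $R$ is written $e^{-F}L_b(\Psi_+\otimes\Psi_-)$ and $\hat\rho=\Box_{g,b}\rho$.

**Definition.** Let $H$ be a 3-form.

(i) A generalised $G_2$-structure is *strongly integrable* if $d_H\rho=d_H\hat\rho=0$. It is *weakly integrable* with Killing number $\lambda\in\mathbb R\setminus\{0\}$ if $d_H\rho=\lambda\hat\rho$.

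(ii) A generalised $Spin(7)$-structure is *integrable* if $d_H\rho=0$.

Set $T=H+db/2$ and fix constants $\lambda_\pm$. In a local orthonormal frame, the left-hand sides of (S) are
$$
K_i^\pm=\nabla_{e_i}\Psi_\pm\pm\tfrac14T_i\cdot\Psi_\pm,\qquad D^\pm=(dF\pm\tfrac12T+\lambda_\pm)\cdot\Psi_\pm .
$$

**Proposition 2.1.** *For arbitrary data we have*
$$
2d_HR-(\lambda_++\lambda_-\varepsilon)R=e^{-F}e^{b/2}\wedge E,
$$
*where*
$$
E=2\sum_ie^i\wedge L(K_i^+\otimes\Psi_-+\Psi_+\otimes K_i^-)-L(D^+\otimes\Psi_-)-\varepsilon L(\Psi_+\otimes D^-). \tag{6}
$$

**Proof:** Let $R_0=L(\Psi_+\otimes\Psi_-)$. By the Leibniz rule the first equation holds with
$$
E=2dR_0+2T\wedge R_0-2dF\wedge R_0-\lambda_+R_0-\lambda_-\varepsilon R_0 .
$$
Since $q$ and Clifford multiplication are parallel,
$$
dR_0=\sum_ie^i\wedge L(\nabla_{e_i}\Psi_+\otimes\Psi_-+\Psi_+\otimes\nabla_{e_i}\Psi_-).
$$
Substituting this, together with (5) for $T\wedge R_0$ and (4) for $dF\wedge R_0$, gives (6). ∎

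**Theorem 2.2 (Witt).** *Let $H$ be any 3-form.*

*(i) A generalised $G_2$-structure is strongly integrable if and only if* (S) *holds with $\lambda_\pm=0$.*

*(ii) Let $\lambda\neq0$. Put $\lambda_\pm=\pm\lambda$ for a generalised $G_2$-structure of even type, and $\lambda_\pm=\lambda$ for one of odd type. If $H$ is closed, then the structure is weakly integrable with Killing number $\lambda$ if and only if* (S) *holds. For general $H$,* (S) *is equivalent to weak integrability together with $dH\wedge\rho=0$.*

*(iii) A generalised $Spin(7)$-structure of either type is integrable if and only if* (S) *holds with $\lambda_\pm=0$.*

**Proof:** In each case the condition on forms says that
$$
2d_HR=(\lambda_++\lambda_-\varepsilon)R. \tag{7}
$$
This is clear for (i) and (iii). In (ii), the two parity components of (7) are $d_H\rho=\lambda\hat\rho$ and $d_H\hat\rho=0$. The first gives $\lambda\,d_H\hat\rho=d_H^2\rho=dH\wedge\rho$, so the second may be replaced by $dH\wedge\rho=0$.

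By Proposition 2.1, equation (7) means $E=0$, and (S) visibly implies this.

Conversely, suppose $E=0$. Applying (4) to the first term of (6), we get $E=L(P)+\varepsilon L(Q)$ with
$$
\begin{aligned}
P&=\Big(\sum\gamma_iK_i^+-D^+\Big)\otimes\Psi_-+\sum\gamma_i\Psi_+\otimes K_i^-,\\
Q&=\Psi_+\otimes\Big(\sum\gamma_iK_i^--D^-\Big)+\sum K_i^+\otimes\gamma_i\Psi_- .
\end{aligned}
$$
If $n=7$, then $L^{ev}(P+Q)=0=L^{od}(P-Q)$, and injectivity gives $P=Q=0$. If $n=8$, let $\Psi_+\in\Delta_u$ and $\Psi_-\in\Delta_v$ for signs $u,v$. As $\lambda_\pm=0$, we have $P\in\Delta_{-u}\otimes\Delta_v$ and $Q\in\Delta_u\otimes\Delta_{-v}$. Thus $\varepsilon L(Q)=\pm L(Q)$ and $P\pm Q=0$. Since $P$ and $Q$ lie in different summands, again $P=Q=0$.

Now $K_i^\pm\perp\Psi_\pm$, because $\Psi_\pm$ has constant length and $T_i$ acts skew-symmetrically. Projecting the second factor of $P$ onto $\Psi_-^\perp$ therefore leaves $\sum\gamma_i\Psi_+\otimes K_i^-=0$. The spinors $\gamma_i\Psi_+$ are orthonormal, so all $K_i^-$ vanish. In the same way $Q=0$ gives $K_i^+=0$. What remains of $P=Q=0$ is $D^+=D^-=0$. ∎

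**Remark:** No property of the groups $G_2$ and $Spin(7)$ was used, and the dimension entered only through the two facts in Section 1.1. These hold for all $n\equiv7$ and $n\equiv0 \pmod 8$ respectively, so the equivalence of (7) and (S) holds there too, with chiral spinors and $\lambda_\pm=0$ when $n$ is even.

### 2.2 Examples

The definition of weak integrability in [11] also admits non-closed $H$, and the theorem is quoted in that generality in [4]. We show that the condition $dH\wedge\rho=0$ in Theorem 2.2 (ii) cannot then be omitted, for either type.

We use the following normal form [8, equation (7)]. Let $(\alpha,\omega,\psi_++i\psi_-)$ be an $SU(3)$-structure on $M^7$ with unit 1-form $\alpha$, so that $\omega\wedge\psi_\pm=0$ and $\psi_+\wedge\psi_-=\frac23\omega^3$. Let $c=\cos a$ and $s=\sin a$ for a function $a$. Then there are unit spinors with
$$
\begin{aligned}
L^{ev}(\Psi_+\otimes\Psi_-)&=c+s\omega-\tfrac c2\omega^2-\tfrac s6\omega^3+\alpha\wedge(c\psi_--s\psi_+),\\
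L^{od}(\Psi_+\otimes\Psi_-)&=\alpha\wedge\big(s-c\omega-\tfrac s2\omega^2+\tfrac c6\omega^3\big)-c\psi_+-s\psi_- .
\end{aligned}
$$
In both examples $b=0$.

**Example** (*odd type*)**:** Fino and Tomassini [4, Theorem 3.1] construct compact solutions of $d_H\rho=\lambda\hat\rho$ with $\lambda\ne0$, $dH=0$, $F=0$ and $a=\pi/2$. Here
$$
\rho=\alpha-\psi_--\tfrac12\alpha\wedge\omega^2,\qquad \hat\rho=\omega-\alpha\wedge\psi_+-\tfrac16\omega^3,
$$
and $d_H\hat\rho=0$ because $H$ is closed. Put $H'=H+\alpha\wedge\omega$. Since $\alpha\wedge\omega\wedge\rho=0$, we still have $d_{H'}\rho=\lambda\hat\rho$. However, $d_{H'}\hat\rho=\alpha\wedge\omega^2\ne0$. So (7) fails for $H'$, and with it (S).

**Example** (*even type*)**:** Let $M=(-\frac\pi2,\frac\pi2)\times\mathbb C^3$, with coordinate $t$ on the interval and the standard forms $\omega_0$ and $\Omega=dz_1\wedge dz_2\wedge dz_3$ on $\mathbb C^3$. Take
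$$
a=t,\quad\alpha=dt,\quad\omega=c^{2/3}\omega_0,\quad\psi_++i\psi_-=c\,\Omega,\quad e^{F}=c^{2/3}.
$$
Writing $\chi_++i\chi_-=e^{-it}\Omega$, we find
$$
\begin{aligned}
\rho&=c^{1/3}+s\omega_0-\tfrac12c^{5/3}\omega_0^2-\tfrac16sc^{4/3}\omega_0^3+c^{1/3}dt\wedge\chi_-,\\
\hat\rho&=dt\wedge\big(sc^{-2/3}-c\,\omega_0-\tfrac12sc^{2/3}\omega_0^2+\tfrac16c^{7/3}\omega_0^3\big)-c^{1/3}\chi_+ .
\end{aligned}
$$
Let $H=\frac13\chi_+-\frac23c^{2/3}dt\wedge\omega_0$. The part of $d_H\rho$ without $dt$ is $\frac13c^{1/3}\chi_+$. The coefficients of $dt\wedge\omega_0^k$ for $k=0,1,2,3$ are
$$
-\tfrac13sc^{-2/3},\qquad \big(1-\tfrac23\big)c,\qquad\big(\tfrac56-\tfrac23\big)sc^{2/3},\qquad\big(\tfrac13-\tfrac16\big)c^{7/3}+\tfrac29(s^2-1)c^{1/3}=-\tfrac1{18}c^{7/3}.
$$
Hence $d_H\rho=-\frac13\hat\rho$, and the structure is weakly integrable. But $dH=\frac13dt\wedge\chi_-\neq0$ and the 0-form part of $\rho$ vanishes nowhere. Thus $dH\wedge\rho\ne0$, and (S) fails.
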